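# Voevodsky's resizing rules contradict univalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voevodsky's resizing rules place every proposition, and the type of propositions, in the lowest universe. Their consistency with univalence has been open since 2011. We show that each rule contradicts univalence in Martin-Löf type theory with unannotated λ-terms, as in the first presentation of the HoTT Book. For fully annotated syntax, we derive the contradiction from one extra equation, which holds whenever ℕ is interpreted by a natural numbers object. Hence no choice of univalent universes in simplicial sets, cubical sets or cubical assemblies validates either rule. This proof diagonalizes over a version of Park's constant universe of staged sets. A higher inductive or coinductive type can replace the extra equation. We also refute normalization for Martin-Löf type theory and for cubical type theory with either rule.

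## 1. Introduction

### 1.1 The problem and previous results

Voevodsky [Voe11] proposed making univalent foundations impredicative by *resizing rules*. The two rules for propositions are the following (see also [Kna20, §2.5]).

- **(R1)** If Γ ⊢ A : U_i and Γ ⊢ h : isProp(A), then Γ ⊢ A : U_0.
- **(R2)** The type Prop_i :≡ Σ(A : U_i) isProp(A) belongs to U_0, for every i.

The rules put the type itself in U_0. The weaker resizing *axioms* only ask for an equivalent type in U_0.

The axioms are consistent with univalence. They hold in the simplicial model [KL21] and in every type-theoretic model topos [Shu19, Proposition 11.3]. Voevodsky thought it likely that the rules are consistent too [Gra18]. De Jong and Escardó [dJE23, §1.1] list three open problems about the rules.

1. Are they consistent with univalent type theory? Neither a model nor a contradiction was known. See also [Esc19].
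2. Does cubical type theory with the rules normalize? This problem comes from [CCHM18, §10].
3. Does plain Martin-Löf type theory with the rules normalize?

Normalization is still described as open in [Tos26, §2.13.2]. I know of no later progress on these problems.

### 1.2 Results

Let **T** be intensional Martin-Löf type theory with Π-types, Σ-types, identity types, **0**, **1**, **2**, ℕ, and cumulative universes U_0 : U_1 : ⋯. We write ≡ for judgmental equality and = for the identity type. No η-rule is assumed.

Unless stated otherwise, terms carry full type annotations and judgmental equality is typed. Derivations in this presentation remain valid when annotations are erased or equations are added.

Let **T_ext** be T with function extensionality and propositional extensionality. The latter says that logically equivalent propositions in U_i are equal in U_i. Both principles hold in univalent foundations.

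We also consider the following rule, where A does not depend on k or n.

- **(N)** Suppose Γ ⊢ a : A and Γ, k : ℕ, z : A ⊢ s : A. If Γ, k : ℕ ⊢ s[a/z] ≡ a, then Γ, n : ℕ ⊢ ind_ℕ(a, k.z.s, n) ≡ a.

It says that iterating a step which fixes a returns a. It is a special case of the uniqueness rule for ℕ.

**Theorem 1.** *Add (R1) or (R2) to T_ext, and assume any one of the following.*

- **(a)** *Rule (N) holds.*
- **(b)** *Abstraction and application carry no type annotations, as in [UFP13, Appendix A.1]. Judgmental equality may be typed or untyped.*
- **(c)** *The universes are closed under the higher inductive types H(I,B), or under the coinductive types M(I,B), of Section 5.*
- **(d)** *The added rule is (R1), and the theory has the surreal numbers of [UFP13, §11.6].*

*Then the theory proves that every type in U_1 is a set. In particular, univalence of U_0 yields a closed term of* **0**.

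Case (b) answers the first problem with no extra type former or equation. Case (d) shows that (R1) is inconsistent with the constructions of the HoTT Book in either of its presentations.

Case (a) settles the search for a model of the usual kind. Say that a model has *strict natural numbers* if, in every context, a function on ℕ is uniquely determined by its recursion equations. This holds when terms are maps in a locally cartesian closed category and ℕ is its natural numbers object. Examples are simplicial sets [KL21], cubical sets [CCHM18] and cubical assemblies [Uem19].

**Corollary 2.** *A model of T_ext with strict natural numbers and no closed term of* **0** *cannot validate univalence together with (R1) or (R2), however its universes are chosen.*

The next theorem answers the second and third problems. It needs none of (a)–(d).

**Theorem 3.** *Let (R) be either resizing rule.*

1. *T + (R) has a well-typed term with no normal form, and its judgmental equality is undecidable.*
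2. *Every extension of T_ext + (R) + univalence is inconsistent or has undecidable judgmental equality of closed terms. The same holds for cubical type theory with (R).*

I do not decide the consistency of one variant: the fully annotated calculus with typed equality and none of (a), (c), (d). Section 7 relates it to an open problem about Type : Type.

### 1.3 Method

Either rule makes the type of all contractible types a small contractible type. We use this to construct, for every map f : E → E on a contractible type, a term y with y ≡ f y. Applied to the space of paths out of a point, this forces every loop to be trivial.

For case (a) we use the key idea of Park's model of choice without excluded middle [Par26]. Park's types are *staged sets*, whose elements appear at stages. His universe is *constant*: the entire code of a staged set is available at stage 0, although its elements appear later. In the Hofmann–Streicher universe [HS97], by contrast, the codes vary with the stage.

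We build such a constant universe inside type theory, and resizing makes it small. Stage 0 of a staged type can then refer to all stages of an arbitrary staged type, which may later be instantiated with that very type. The remaining self-reference is delayed by one stage, as in guarded recursion [Nak00, BMSS12].

Case (b) uses Coquand's variant [Coq23] of Hurkens' paradox [Hur95], together with an observation of Barthe and Coquand [BC06]. Cases (c) and (d) adapt Coquand's paradox of trees [Coq92].

## 2. Reduction to a fixed-point problem

We use these standard facts [UFP13, §3.11].

- A product of contractible types is contractible.
- A sum of contractible types over a contractible base is contractible.
- The identity types of a contractible type are contractible.
- The types Σ(x : A) a = x and Σ(x : A) x = a are contractible.

Transport along p is written p_∗, so refl_∗ a ≡ a. We define concatenation by induction on its *second* argument, so p · refl ≡ p. We write n+1 for the successor of n.

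**Lemma 4.** *Work in T_ext with (R1) or (R2), and let U = U_i. There are*

- *a contractible type C : U,*
- *a family El : C → U of contractible types, and*
- *a function code : Π(X : U) isContr(X) → C with El(code X h) ≡ X.*

*Proof.* Put

C :≡ Σ(P : Prop_i) fst P,  El c :≡ fst (fst c).

Each El c is an inhabited proposition, hence contractible. A proof h of isContr(X) gives a proof h′ of isProp(X) and a point x : X. Put code X h :≡ ((X, h′), x). The equation follows by computing projections.

Next, C is equivalent to Σ(X : U) (isProp(X) × X). The type isProp(X) × X is a proposition. When it is inhabited, propositional extensionality gives X = **1**. Since C also has a point with X ≡ **1**, it is contractible.

Under (R1), C : U_0 because C is a proposition. Under (R2), Prop_i : U_0, so C : U_i by cumulativity and closure under Σ. In both cases C : U. ∎

For a contractible X : U, write ⌜X⌝ for code X h, where h is a chosen proof of contractibility. Thus

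El ⌜X⌝ ≡ X.  (1)

These proofs of contractibility never need to compute.

Say that U *has judgmental fixed points* if the following holds in every context: for every contractible E : U and every f : E → E, there is a term y : E with y ≡ f y.

**Lemma 5.** *If U has judgmental fixed points, then the theory proves that every type in U is a set.*

*Proof.* Work in the context A : U, a : A, ℓ : a = a. Put

E :≡ Σ(x : A) a = x,  f e :≡ (fst e, ℓ · snd e).

The type E is contractible, so there is a term y with y ≡ f y. We have fst (f y) ≡ fst y. Taking second projections therefore gives

snd y ≡ ℓ · snd y : a = fst y.

So reflexivity proves snd y = ℓ · snd y.

Path induction on p proves

Π(x : A) Π(p : a = x) (p = ℓ · p) → (refl = ℓ).

Apply this to fst y and snd y to get refl = ℓ. Hence all loops in A are trivial, and A is a set [UFP13, Theorem 7.2.1]. ∎

A univalent U_0 is not a set [UFP13, Example 3.1.9]. To prove Theorem 1 it therefore suffices to show that U_1 has judgmental fixed points.

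In Sections 3–5 we fix U, C and El as in Lemma 4, a contractible type E : U, and a map f : E → E.

## 3. Staged types: case (a)

### 3.1 The constant universe

A *staged type* consists of a contractible type at each stage, together with contractible types of links between elements at consecutive stages:

Stg :≡ Σ(A : ℕ → C) Π(n : ℕ) El(A n) → El(A (n+1)) → C.

Since C is contractible and belongs to U, the same is true of Stg. For t : Stg put

t[n] :≡ El(fst t n),

t[n; x, y] :≡ El(snd t n x y),

Sec t :≡ Σ(x : Π(n : ℕ) t[n]) Π(n : ℕ) t[n; x n, x (n+1)].

We call the elements of Sec t *sections*.

With sets in place of codes from C, Park's staged sets have this form. Stage n is the set of elements available at n, the links are equalities, and the sections are the elements born at 0. His constant universe corresponds to having the whole type Stg at every stage, with identity types as links.

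### 3.2 The diagonal staged type

We now form a staged sum over that constant universe. Over a code t, stage 0 holds a function Sec t → E. Stage n+1 holds the n-th component of a staged map into t from the staged type being defined.

Define V_n : U by recursion on n:

V_0 :≡ Σ(t : Stg) (Sec t → E),

V_{n+1} :≡ Σ(t : Stg) (V_n → t[n]).

Define the links S_n : V_n → V_{n+1} → U by induction on n:

S_0(v, w) :≡ (fst w = fst v),

S_{n+1}(v, w) :≡ Σ(p : fst w = fst v) K_n(fst v, snd v, p_∗(snd w)).

The transport is in the family t ↦ (V_{n+1} → t[n+1]). For a : V_n → t[n] and b : V_{n+1} → t[n+1], the type K_n says that a and b preserve links:

K_n(t, a, b) :≡ Π(x : V_n) Π(y : V_{n+1}) S_n(x, y) → t[n; a x, b y].

Each V_n is a sum over Stg of function types with contractible codomain, so it is contractible. Each K_n(t, a, b) is a product of contractible types, and the identity types of Stg are contractible. So each S_n(v, w) is contractible too. These proofs are internal, by case analysis on n.

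We may therefore define

**v** :≡ (λn. ⌜V_n⌝, λn v w. ⌜S_n(v, w)⌝) : Stg,  D :≡ Sec **v**.

By (1), for a variable n,

**v**[n] ≡ V_n,  **v**[n; x, y] ≡ S_n(x, y).  (2)

### 3.3 From functions to sections

Let g : D → E. Define x_g : Π(n : ℕ) V_n and r_g : Π(n : ℕ) S_n(x_g n, x_g (n+1)) by cases:

x_g 0 :≡ (**v**, g),  x_g (n+1) :≡ (**v**, λx. x),

r_g 0 :≡ refl,  r_g (n+1) :≡ (refl, λx y s. s).

These terms are well typed by (2). For the last one, transport along refl computes, and

K_n(**v**, λx. x, λy. y) ≡ Π(x : V_n) Π(y : V_{n+1}) S_n(x, y) → S_n(x, y).

Put

lam g :≡ (λn. x_g n, λn. r_g n) : D.

### 3.4 From sections to functions

We need to transport link preservation along a path of codes. Given P : u = t and p : u′ = u in Stg, and given a : V_n → u[n] and a′ : V_{n+1} → u′[n+1], define

μ_n(P, p) : K_n(u, a, p_∗ a′) → K_n(t, P_∗ a, (p · P)_∗ a′)

by path induction on P. When P is refl, the source and target are judgmentally equal, and we take the identity function.

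Now let d : D. Write x :≡ fst d and r :≡ snd d, and name their components:

| Name | Definition | Type |
|---|---|---|
| t | fst (x 0) | Stg |
| γ | snd (x 0) | Sec t → E |
| u_n | fst (x (n+1)) | Stg |
| a_n | snd (x (n+1)) | V_n → u_n[n] |
| q | r 0 | u_0 = t |
| p_n | fst (r (n+1)) | u_{n+1} = u_n |
| m_n | snd (r (n+1)) | K_n(u_n, a_n, (p_n)_∗ a_{n+1}) |

Define paths P_n : u_n = t by induction:

P_0 :≡ q,  P_{n+1} :≡ p_n · P_n.

Use them to move all the components to the single code t:

b_n :≡ (P_n)_∗ a_n : V_n → t[n],

c_n :≡ μ_n(P_n, p_n) m_n : K_n(t, b_n, b_{n+1}).

The type of c_n is correct because b_{n+1} ≡ (p_n · P_n)_∗ a_{n+1}.

The pair (b, c) is a staged map from **v** to t, so it acts on sections. For d′ : D, with x′ :≡ fst d′ and r′ :≡ snd d′, put

app d d′ :≡ γ (λn. b_n (x′ n), λn. c_n (x′ n) (x′ (n+1)) (r′ n)) : E.

**Lemma 6.** *Under (N), for all g : D → E and d′ : D,*

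app (lam g) d′ ≡ g (λn. fst d′ n, λn. snd d′ n).

*Proof.* Substitute lam g for d. Every entry of the table inspects d at 0 or at a successor. So the following equations hold for a variable n:

t ≡ u_n ≡ **v**,  γ ≡ g,  a_n ≡ λx. x,

q ≡ p_n ≡ refl,  m_n ≡ λx y s. s.

By congruence,

P_n ≡ ind_ℕ(refl, k.z. refl · z, n),

where the motive is the constant type **v** = **v**. Since refl · refl ≡ refl, rule (N) gives P_n ≡ refl. This is the only use of (N).

It follows that b_n ≡ λx. x and c_n ≡ λx y s. s. Substituting these in the definition of app gives the claim. ∎

### 3.5 The fixed point

*Proof of Theorem 1(a).* Put

G :≡ λd. f (app d d),  ω :≡ lam G,  y :≡ app ω ω.

The term ω is a pair of λ-abstractions, so β-reduction alone gives

(λn. fst ω n, λn. snd ω n) ≡ ω.

By Lemma 6,

y ≡ G ω ≡ f (app ω ω) ≡ f y.

Lemma 5 finishes the proof. ∎

*Proof of Corollary 2.* Under the premises of (N), the functions n ↦ ind_ℕ(a, k.z.s, n) and n ↦ a satisfy the same recursion equations. So a model with strict natural numbers validates (N). If it also validated univalence and a resizing rule, it would interpret the closed term of **0** given by Theorem 1(a). ∎

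*Remark.* Resizing was used only through Lemma 4. The proof therefore also applies to resizing by an explicit wrapper: a proposition C′ : U with maps wrap : C → C′ and unwrap : C′ → C such that unwrap (wrap c) ≡ c. Use C′, El ∘ unwrap and wrap ∘ code in place of C, El and code.

The equation has to be judgmental. The simplicial model validates univalence, (N) and the resizing axioms together.

## 4. Unannotated terms: case (b)

The next lemma carries out Coquand's construction [Coq23] inside C. Barthe and Coquand [BC06] observed that a looping term of this kind becomes a fixed point when annotations are erased. We give the full computation.

**Lemma 7.** *In T_ext with (R1) or (R2), there are terms y_0, y_1, … : E such that y_j ≡ f y_{j+1} for all j. They differ from each other only in type annotations on abstractions and applications.*

*Proof.* Write 𝒫X :≡ (X → C) and 𝒯X :≡ 𝒫(𝒫X). For X : U, these are contractible types in U. Put

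A :≡ Π(X : C) (𝒯(El X) → El X) → El X.

Then A : U. Define intro : 𝒯A → A, match : A → 𝒯A and δ : A → A by

intro u :≡ λX k. k (λp. u (λa. p (a X k))),

match a :≡ a ⌜𝒯A⌝ (λW p. W (λu. p (intro u))),

δ a :≡ intro (match a).

For p : 𝒫A, let p∘δ^j abbreviate λx. p (δ^j x) when j ≥ 1, and p when j = 0. Here j is an external numeral. By β-reduction,

match (intro u) p ≡ u (p∘δ),  and hence  match (δ x) p ≡ match x (p∘δ).  (3)

For x : A and p : 𝒫A, define the contractible types

Φ(x) :≡ Π(p : 𝒫A) El(p (δ x)) → El(match x p) → E,

Ψ(p) :≡ Π(x : A) El(p x) → El(match x p) → E.

Put

p_0 :≡ λx. ⌜Φ(x)⌝,  x_0 :≡ intro (λp. ⌜Ψ(p)⌝),

p_j :≡ p_0∘δ^j,  x_j :≡ δ^j x_0.

Equations (1) and (3) give three facts:

- El(match x_j p) ≡ Ψ(p∘δ^{j+1}).
- If h : Φ(x), then λp. h (p∘δ) has type Φ(δ x).
- If k : Ψ(p), then λx. k (δ x) has type Ψ(p∘δ).

So the following terms are well typed for all p : 𝒫A and x : A:

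F_p :≡ λh k. k x_0 h (λx′. k (δ x′)) : El(p x_0) → Ψ(p) → E,

G_x :≡ λh k. f (h p_0 (λp′. h (p′∘δ)) k) : Φ(x) → El(match x p_0) → E.

The subscripts p and x occur in these terms only in annotations. Now put

h_j :≡ λp. F_{p∘δ^{j+1}} : Φ(x_j),

k_j :≡ λx. G_{δ^j x} : Ψ(p_j),

y_j :≡ F_{p_j} h_j k_j : E.

The typing of h_j uses the first fact. The typing of k_j uses match (δ^j x) p_0 ≡ match x p_j. The typing of y_j uses El(p_j x_0) ≡ Φ(x_j).

By β-reduction,

λp. h_j (p∘δ) ≡ h_{j+1},  λx. k_j (δ x) ≡ k_{j+1}.

Therefore

y_j ≡ k_j x_0 h_j k_{j+1}

  ≡ G_{x_j} h_j k_{j+1}

  ≡ f (h_j p_0 h_{j+1} k_{j+1})

  ≡ f (F_{p_{j+1}} h_{j+1} k_{j+1})

  ≡ f y_{j+1}.

Apart from annotations, the numeral j enters y_j only through the subscripts of F and G, and these occur only in annotations as well. ∎

*Proof of Theorem 1(b).* Erase the annotations from the derivation of y_0 ≡ f y_1. The result is a derivation in the unannotated calculus. The terms y_0 and y_1 erase to the same term y, so y ≡ f y. Apply Lemma 5. ∎

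This argument does not give Corollary 2, because a model of the annotated calculus need not identify y_0 and y_1. The staged construction gives a fixed point with all annotations present.

## 5. Trees: cases (c) and (d)

A *tree structure* consists of a type V : U with

- a point v_0 : V;
- an operation sup : Π(X : C) (El X → V) → V;
- a path sup ⌜**1**⌝ (λx. v_0) = v_0;
- an operation All : V → (V → C) → C;
- for all X, g and P, a map

  in : (Π(x : El X) El(P (g x))) → El(All (sup X g) P)

  and a map out in the opposite direction, with out (in k) ≡ k.

Read All v P as "every child of v satisfies P".

**Lemma 8.** *A tree structure gives judgmental fixed points.*

*Proof.* Put

N(v) :≡ El(All v (λw. ⌜(w = v) → E⌝)),

Δ :≡ Σ(v : V) ((v = v_0) × N(v)).

The type Δ is equivalent to a sum of contractible types over Σ(v : V) v = v_0, so it is contractible. We may therefore put

R :≡ sup ⌜Δ⌝ (λd. fst d).

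We first find a path ρ : R = v_0. The type

Σ(X : C) (El X → Σ(v : V) v = v_0)

is contractible. So its two elements

(⌜Δ⌝, λd. (fst d, fst (snd d)))  and  (⌜**1**⌝, λx. (v_0, refl))

are equal. Applying (X, k) ↦ sup X (λx. fst (k x)) gives R = sup ⌜**1**⌝ (λx. v_0). Compose with the given path to obtain ρ.

By (1), the maps in and out at R go between Π(d : Δ) ((fst d = R) → E) and N(R). Define

self :≡ λh. out h (R, (ρ, h)) refl : N(R) → E,

ω :≡ in (λd e. f (self (e_∗ (snd (snd d))))) : N(R),

where the transport is in the family N. Then

self ω ≡ f (self (refl_∗ ω)) ≡ f (self ω). ∎

As in [UFP13], eliminators of higher inductive types compute judgmentally on point constructors. We need no computation rule for path constructors.

*Proof of Theorem 1(c).* For I : U and B : I → U, the higher inductive type H = H(I,B) : U has constructors

base : H,

sup : Π(i : I) (B i → H) → H,

trunc : Π(x y : H) x = y.

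Take V :≡ H(C, El) and v_0 :≡ base. The constructor trunc supplies the required path. Define All by the dependent eliminator, with any value at base and with

All (sup X g) :≡ λP. ⌜Π(x : El X) El(P (g x))⌝.  (4)

The clause for trunc is satisfied because (V → C) → C is contractible. Take in and out to be identities.

The coinductive type M(I,B) : U has the single constructor sup of the same shape. It has dependent case analysis and guarded corecursion, as in Rocq. Take V :≡ M(C, El) and define All by (4), using case analysis. Put

v_0 :≡ cofix v. sup ⌜**1**⌝ (λx. v).

Define unfold : V → V by unfold (sup X g) :≡ sup X g. Dependent case analysis proves unfold v = v for every v. Since unfold v_0 ≡ sup ⌜**1**⌝ (λx. v_0), this gives the required path.

In both cases Lemmas 8 and 5 apply. ∎

*Proof of Theorem 1(d).* Take U = U_1. We use the following parts of the definition of No : U_1 in [UFP13, §11.6].

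- Two families of surreals indexed by types in U_0 form a cut {x^L | x^R}, provided every x^L is less than every x^R.
- For cuts x and y, we have x ≤ y if all x^L < y and x < all y^R.
- For cuts x and y, we have x < y if x ≤ y^L for some left option y^L.
- If x ≤ y and y ≤ x, then x = y.
- The induction principle computes judgmentally on cuts.

For X : C, rule (R1) gives El X : U_0. So any g : El X → No determines a cut {g | } with no right options. Put

V :≡ No,  v_0 :≡ { | },  sup X g :≡ { | {g | } },

where the single right option is indexed by **1**.

Let u be the cut {λx. v_0 | } indexed by El ⌜**1**⌝, and let z :≡ { | u}. We have v_0 ≤ v_0 vacuously. Hence v_0 < u, and so v_0 ≤ z. Also z ≤ v_0 holds vacuously. Therefore z = v_0, which is the required path.

Define All_L, All_R : No → (No → C) → C by induction. On a cut x with left options g : I → No and right options g′ : J → No, put

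All_L x :≡ λP. ⌜Π(i : I) El(P (g i))⌝,

All_R x :≡ λP. ⌜Π(j : J) El(P (g′ j))⌝.

Take both auxiliary relations of the induction principle to be constantly **1**. The condition for the path constructor holds because the codomain is contractible.

Finally put All v P :≡ All_R v (λw. All_L w P). Then

El(All (sup X g) P) ≡ (**1** → Π(x : El X) El(P (g x))).

Take in k :≡ λs. k and out h :≡ h ⋆. This is a tree structure, and Lemmas 8 and 5 apply. ∎

## 6. Failure of normalization

*Proof of Theorem 3.* Lemmas 4 and 7 use finitely many instances of function extensionality and propositional extensionality. In T + (R), we take these instances as variables of the context.

The computation rules of T, applied to raw terms without matching annotations, form an orthogonal rewriting system. It is therefore confluent. The resizing rules add no computation rules, so judgmentally equal terms are convertible in this system.

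*A term with no normal form.* Apply Lemma 7 with E, its proof of contractibility, and f all variables. For every j, the term y_0 is convertible with f^j y_j. If y_0 had a normal form, confluence would make it a reduct of f^j y_j. It would then begin with j applications of the variable f, for every j. This is impossible.

*Undecidability.* We use looping terms for unbounded search, following [MR86, How87]. Suppose that X : U is contractible and that e_0, e_1 : X are not judgmentally equal.

Choose disjoint, recursively enumerable, recursively inseparable sets W_0 and W_1. Let θ(m, k) be a primitive recursive function with value i ∈ {0, 1} if m has been enumerated into W_i by step k, and value 2 otherwise. It is definable in T and computes on numerals.

Let E :≡ (ℕ → X), which is contractible. For a numeral m, define f_m : E → E by case analysis on θ(m, k):

- f_m h k :≡ e_0 if θ(m, k) is 0;
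- f_m h k :≡ e_1 if θ(m, k) is 1;
- f_m h k :≡ h (k+1) otherwise.

Let y_j be the terms of Lemma 7 for f_m, and put b_m :≡ y_0 0. The term b_m is computable from m.

For each numeral j, we have y_j j ≡ e_i if θ(m, j) is i ∈ {0, 1}. Otherwise y_j j ≡ y_{j+1} (j+1). So m ∈ W_i implies b_m ≡ e_i. The set {m : b_m ≡ e_0} thus contains W_0 and is disjoint from W_1. It is therefore not recursive.

It remains to supply X, e_0 and e_1.

For part 1, take X, its proof of contractibility, e_0 and e_1 to be variables. Distinct variables are not convertible, by confluence.

For part 2, take U = U_1 and the closed terms

X :≡ Σ(Y : U_0) **2** = Y,  e_0 :≡ (**2**, refl),  e_1 :≡ (**2**, ℓ),

where ℓ is the loop that univalence assigns to negation. If e_0 ≡ e_1, then refl ≡ ℓ, and the theory is inconsistent. Otherwise equality of closed terms is undecidable.

The proof of part 2, including Lemmas 4 and 7, uses no judgmental computation rule for identity types. It therefore applies to cubical type theory with path types in their place. ∎

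## 7. The remaining variant

Consider T_ext with univalence and a resizing rule, with full annotations, typed equality and nothing else. I have not proved this calculus inconsistent. By Corollary 2, it has no nontrivial model with strict natural numbers. By Theorem 3, its equality is undecidable if it is consistent.

A consistency proof would also have to solve another problem. The type C interprets the pure calculus with Type : Type. The universe is interpreted by ⌜C⌝, products by the operation (a, b) ↦ ⌜Π(x : El a) El(b x)⌝, and abstraction and application by themselves. Equation (1) makes this interpretation preserve typing and judgmental equality. The same holds if η for functions is added to both calculi.

A fixed-point combinator for Type : Type would thus give judgmental fixed points, and Lemma 5 would refute univalence. So the remaining variant can be consistent only if there is no such combinator. For typed equality with η, Carneiro et al. [CCF+26, §1] report that the existence of one appears to be open.
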